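\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newcommand{\cl}{\mathrm{cl}}

\title{EFX Allocations of Chores for Types of Agents\\ with Dichotomous Submodular Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the division of indivisible chores among agents whose costs are submodular and \emph{dichotomous}, meaning that every marginal cost is 0 or 1. We seek an allocation of all the chores that is envy-free up to any chore (EFX). Such allocations are known to exist for additive dichotomous costs, and to fail to exist for XOS dichotomous costs. For the submodular class, which lies between the two, the best known guarantee is a 2-approximation.

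We show that an exact EFX allocation exists, and can be found in polynomial time, for any number of agents of at most three types. More generally, this holds for any number $\tau\ge2$ of types, provided that each type has at least $\tau-1$ agents, and even if one further agent has an arbitrary monotone cost. Both results fail without submodularity, no matter how many agents share each type. The case of four or more types with unrestricted multiplicities remains open.
\end{abstract}

\section{Introduction}

A basic task in fair division is to split a set of indivisible chores among agents who disagree about how burdensome they are. Envy cannot always be avoided, so one asks that it be small. A demanding requirement of this kind is \emph{envy-freeness up to any chore} (EFX): once any single chore is taken out of an agent's bundle, she finds what remains no more costly than the bundle of any other agent. Every chore has to be done, so none may be left unallocated.

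EFX allocations of chores need not exist, even for additive costs~\cite{HT}. It is therefore natural to ask which restrictions on the costs restore existence. We consider \emph{dichotomous} costs, in which adding a chore to a set raises its cost by either 0 or 1.

As an example, consider a crew of technicians who share a list of repairs. A technician spends one day at each site that she must visit, however many repairs she performs there, and spends no travel time on repairs that she can handle remotely. Her cost is then submodular and dichotomous, but not additive. Technicians with different training can handle different repairs remotely. Still, even a large crew has only a few kinds of technicians, so the agents fall into a few \emph{types}.

\subsection{Our Contribution and Techniques}

Formal definitions appear in Section~\ref{sec:model}. There are $n$ agents and $m$ chores. Before stating the results, we discuss their three ingredients.

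\textbf{Classes of cost functions.} Tao, Wu, Yu and Zhou~\cite{TWYZ} proved that EFX allocations exist for dichotomous costs that are additive or, more generally, cancelable. For submodular dichotomous costs they obtained only a 2-approximation. Lin, Liu, Tao and Zhou~\cite{LLTZ} then showed that EFX allocations may fail to exist for XOS dichotomous costs. This leaves open whether they exist in the submodular case.

\textbf{Fairness.} We use the strong version of EFX, as do~\cite{TWYZ,LLTZ}. The removed chore may be one whose marginal cost is 0.

\textbf{Types.} Agents of one type have the same cost function. We place no bound on the number of agents, on the number of chores, or on the values of the cost functions.

Our first result answers the existence question for up to three types.

\begin{theorem}\label{thm:three}
Suppose that the agents have submodular dichotomous costs, with at most three distinct cost functions among them. Then an EFX allocation of all the chores exists, and it can be computed in polynomial time.
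\end{theorem}

It follows from our main theorem, which allows any number of types.

\begin{theorem}\label{thm:main}
Let $\tau\ge2$. Suppose that there are $\tau$ types with submodular dichotomous costs, each with at least $\tau-1$ agents. Suppose also that there is at most one further agent, whose cost is an arbitrary monotone function. Then there is an allocation of all the chores with the following properties.
\begin{enumerate}
\item It is EFX.
\item The further agent, if present, envies no one.
\item It can be computed in polynomial time using value queries.
\end{enumerate}
\end{theorem}

In contrast, dichotomous marginals alone do not suffice. In Appendix~\ref{app:neg} we give, for every $a\ge2$, an instance with three dichotomous types of $a$ agents each that has no EFX allocation.

We do not resolve the question for all submodular dichotomous instances. The smallest case that our theorems do not cover has four agents with pairwise distinct costs.

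Let us outline the proof. Submodular dichotomous functions are rank functions of matroids. We maintain $n$ disjoint bundles that have no owners yet, and for each type a lower bound on its cost for every bundle. These bounds are raised by one unit at a time, type after type. All but $\tau-1$ of the bundles are kept so small that any agent can take them. To raise a type's cost for a small bundle, we exchange one of its chores for a chore that is unallocated or lies in one of the $\tau-1$ unrestricted bundles.

The main point is that a failure of this exchange is useful. If no suitable chore exists, then each of these chores lies in the closure of the small bundle in one of the $\tau$ matroids. This gives $\tau$ flats, each cheap for its own type, that cover everything still to be placed. We then sort the chores into $\tau$ bundles according to these flats, never violating a lower bound, and so complete the allocation.

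\subsection{Related Work}

\textbf{Dichotomous costs.} The closest work is that of Tao et al.~\cite{TWYZ}. Besides the results above, they show that general dichotomous costs admit an envy-free partial allocation with at most $n-1$ unallocated chores. The idea of growing all bundles in rounds, while placing chores of zero marginal cost for free, is taken from their algorithms. Example~\ref{ex:stuck} shows why the last few chores call for more. Lin et al.~\cite{LLTZ} give counterexamples with 18 agents, for XOS and for supermodular dichotomous costs. Lin, Wu and Zhou~\cite{LWZ} study weighted and randomized EFX for additive dichotomous costs. Barman, Narayan and Verma~\cite{BNV} study supermodular dichotomous costs.

\textbf{EFX.} The notion was introduced for goods by Caragiannis et al.~\cite{CKMPSW}. For goods, EFX allocations exist under all dichotomous valuations~\cite{BSY}. For chores, non-existence is known for superadditive costs~\cite{CS}, for general submodular costs~\cite{Chr}, and for additive costs~\cite{HT}.

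\textbf{Few types of agents.} For goods, EFX allocations exist for two types~\cite{Mah} and for three additive types~\cite{HGNV}. We handle the further agent by letting her choose first, which is the standard cut-and-choose device (see~\cite{PR}).

\section{Model and Preliminaries}\label{sec:model}

There is a set $M$ of $m$ chores and there are $n$ agents. Agent $i$ has a cost function $c_i$ on subsets of $M$ that is monotone and satisfies $c_i(\emptyset)=0$. We write $S+e$ for $S\cup\{e\}$ and $S-e$ for $S\setminus\{e\}$. Algorithms access costs through value queries.

\subsection{Cost Functions}

\begin{itemize}
\item A function $c$ is \emph{dichotomous} if $c(S+e)-c(S)\in\{0,1\}$ for all $S$ and $e$.
\item It is \emph{submodular} if $c(S+e)-c(S)\ge c(T+e)-c(T)$ whenever $S\subseteq T$ and $e\notin T$.
\end{itemize}

The submodular dichotomous functions are exactly the matroid rank functions (see~\cite[Section~2.1]{BEF} for a short proof). For such a function $r$, a set $S$ is \emph{independent} if $r(S)=|S|$, and its \emph{closure} is $\cl(S)=\{e:r(S+e)=r(S)\}$. We use three standard facts~\cite{Oxl}.
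\begin{itemize}
\item Every set $S$ contains a \emph{basis}, that is, an independent subset of size $r(S)$. A basis can be found greedily.
\item For every $S$ we have $r(\cl(S))=r(S)$.
\item If $|S|>r(S)$ then some $e\in S$ is \emph{redundant} in $S$, meaning that $r(S-e)=r(S)$. By submodularity, $e$ is then redundant in every superset of $S$.
\end{itemize}

In the setting of Theorem~\ref{thm:main}, type $t\in[\tau]$ has $n_t\ge\tau-1$ agents, rank function $r_t$, and closure operator $\cl_t$. Different types may have the same rank function. The number $n$ includes the further agent if she is present.

\subsection{Allocations and Fairness}

An \emph{allocation} is a partition $(A_1,\dots,A_n)$ of $M$ into possibly empty bundles. Agent $i$ \emph{envies no one} if $c_i(A_i)\le c_i(A_j)$ for all $j$. The allocation is \emph{EFX} if
\[
c_i(A_i-e)\le c_i(A_j)\qquad\text{for all agents } i,j \text{ and all } e\in A_i .
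\]
By monotonicity, an agent who envies no one satisfies her EFX constraints.

\section{Submodular Dichotomous Costs}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. A natural plan is to compute an envy-free partial allocation and then hand out the few remaining chores. This fails already for two identical agents.

\begin{example}\label{ex:stuck}
There are five chores: $a,a'$ at one site, $b,b'$ at a second site, and $e$ at a third. For both agents, the cost of a set is the number of sites it meets. The partial allocation $(\{a,a'\},\{b,b'\})$ is envy-free. If the first agent also takes $e$, then her cost is 2 even after $a$ is removed, whereas the other bundle costs 1. The same holds for the second agent. An EFX allocation, such as $(\{a,e\},\{a',b,b'\})$, must break up one of the bundles.
\end{example}

The trouble comes from bundles that contain redundant chores. We will therefore keep most bundles small.

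\subsection{Admissible Bundles}\label{sec:adm}

The algorithm runs in \emph{stages} $(k,h)$, where $k\ge0$ and $h\in[\tau]$, in lexicographic order starting from $(0,1)$. In stage $(k,h)$ the \emph{threshold} of type $t$ is
\[
\ell_t=\begin{cases}k+1&\text{if } t<h,\\ k&\text{if } t\ge h.\end{cases}
\]
Passing to the next stage raises $\ell_h$ by one and leaves the other thresholds unchanged. The following terms refer to the current stage. A set $S\subseteq M$ is
\begin{itemize}
\item \emph{feasible} if $r_t(S)\ge\ell_t$ for every $t$;
\item \emph{slack} if $r_t(S)\ge\ell_t+1$ for every $t$;
\item \emph{tight for $t$} if $r_t(S)=\ell_t$;
\item \emph{small} if $|S|\le k+1$;
\item \emph{accepted by $t$} if it is small or $r_t(S)\le\ell_t$;
\item \emph{admissible} if it is feasible and is accepted by some type.
\end{itemize}

The next observation is immediate from the definitions and from the marginals being at most~1.

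\begin{observation}\label{obs:slack}
A feasible set that is not admissible is slack. Deleting one chore from a slack set leaves a feasible set.
\end{observation}

\begin{lemma}[Trimming]\label{lem:trim}
Let $S$ be feasible, and let $K\subseteq S$ be accepted by some type. Then one can find in polynomial time an admissible set $S'$ with $K\subseteq S'\subseteq S$.
\end{lemma}

\begin{proof}
Start from $S'=S$. While $S'$ is not admissible, delete from it a chore of $S'\setminus K$. By Observation~\ref{obs:slack}, the set $S'$ stays feasible. A chore to delete always exists, because $S'=K$ would be both feasible and accepted by some type.
\end{proof}

The next lemma states what the algorithm has to produce.

\begin{lemma}[Assignment]\label{lem:assign}
Suppose that $M$ is partitioned into $n$ feasible bundles. Suppose that each bundle that is not small is designated to a type that accepts it, and that at most $n_t$ bundles are designated to each type $t$. Then the bundles can be assigned to the agents so that the allocation is EFX and the further agent envies no one.
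\end{lemma}

\begin{proof}
The further agent, if present, takes a bundle of least cost to her. Give each remaining designated bundle to a distinct agent of its type, and give the remaining bundles, which are small, to the remaining agents.

Consider an agent of type $t$ who holds $S$, and let $e\in S$. If $S$ is small then $r_t(S-e)\le|S|-1\le k\le\ell_t$. Otherwise $r_t(S-e)\le r_t(S)\le\ell_t$. By feasibility, every bundle costs her at least $\ell_t$.
\end{proof}

A \emph{configuration} consists of $n$ disjoint admissible bundles, of two kinds:
\begin{itemize}
\item $\tau-1$ \emph{free} bundles $Y_1,\dots,Y_{\tau-1}$, on which there is no further condition;
\item $n-\tau+1$ \emph{bounded} bundles, each of which is small and is independent for $r_1$.
\end{itemize}
The chores in no bundle form the \emph{pool} $P$, and we write $U=P\cup Y_1\cup\dots\cup Y_{\tau-1}$. Whenever a chore leaves a bundle, it enters the pool. Independence for $r_1$ is used only in one boundary case, in Section~\ref{sec:proof}.

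A bounded bundle $X$ is \emph{blocked} if
\[
U\subseteq\bigcup_{t\,:\,X\text{ is tight for }t}\cl_t(X).
\]
If $X$ is not blocked, then some $x\in U$ lies outside this union, and for this chore the set $X+x$ is slack.

\subsection{Raising the Thresholds}\label{sec:raise}

\begin{proposition}\label{prop:raise}
In polynomial time one can compute a stage, and a configuration for that stage, in which either the pool is empty or some bounded bundle is blocked.
\end{proposition}

\begin{proof}
In stage $(0,1)$ the $n$ empty bundles form a configuration. Given a configuration in stage $(k,h)$, we stop if the pool is empty or some bounded bundle is blocked. Otherwise we fix a chore $e\in P$ and apply the first of the following cases that holds. Recall that $\ell_h=k$.

\medskip\noindent\textbf{Case 1: some bounded bundle $X$ is tight for $h$.}
As $X$ is not blocked, there is an $x\in U$ for which $X+x$ is slack.

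Suppose first that $x$ lies in a free bundle $Y_j$. If $Y_j+e$ is admissible, we replace $Y_j$ by $Y_j+e$ and end the step. We call this an \emph{absorption}. Otherwise, Observation~\ref{obs:slack} shows that $Y_j+e-x$ is feasible. We replace $Y_j$ by an admissible subset of $Y_j+e-x$, using Lemma~\ref{lem:trim} with $K=\emptyset$.

Unless the step has ended, $x$ is now in the pool. Since $X$ is tight for $h$ and $X+x$ is slack, $r_h(X+x)=k+1$. We replace $X$ by an $r_h$-basis $X'$ of $X+x$. Then $|X'|=k+1$, so $X'$ is small and is not tight for $h$.

As $|X+x|\le k+2$, the set $X'$ arises from a slack set by deleting at most one chore, so it is feasible. It is also independent for $r_1$. For $h=1$ this holds by construction, and for $h>1$ feasibility gives $r_1(X')\ge k+1=|X'|$.

\medskip\noindent\textbf{Case 2: some free bundle $Y_j$ is tight for $h$.}
If $Y_j+e$ is admissible, we replace $Y_j$ by $Y_j+e$. This too is called an absorption. Otherwise $Y_j+e$ is slack, and hence $r_h(Y_j+e)=k+1$. Let $K$ be an $r_h$-basis of $Y_j+e$. It is small, so Lemma~\ref{lem:trim} gives an admissible set $Y'$ with $K\subseteq Y'\subseteq Y_j+e$. We replace $Y_j$ by $Y'$, which is not tight for $h$.

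\medskip\noindent\textbf{Case 3: no bundle is tight for $h$.}
We pass to the next stage without changing the bundles. They remain feasible, since only $\ell_h$ rises, and it rises by one. Small bundles remain small. A bundle that was not small was tight for some $t\ne h$, and is still tight for $t$. So the bundles form a configuration for the new stage.

\medskip
It remains to bound the number of steps. Feasible bundles have at least $k$ chores, so $k\le m/n$, and there are at most $\tau(m/n+1)$ stages.

Fix a stage. Let $\alpha$ and $\beta$ be the numbers of bounded and of free bundles, respectively, that are tight for $h$. An absorption shrinks the pool and increases neither $\alpha$ nor $\beta$. Every other step in Case~1 decreases $\alpha$. Every other step in Case~2 occurs when $\alpha=0$, keeps $\alpha=0$, and decreases $\beta$. Hence the stage has at most $n$ steps of Cases~1 and~2 that are not absorptions, and at most $m$ absorptions in a row. Each step takes polynomial time.
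\end{proof}

\subsection{Completing a Blocked Configuration}\label{sec:blocked}

We now show that a blocked bundle lets us place all the remaining chores without raising any threshold.

\begin{proposition}\label{prop:blocked}
Suppose that a bounded bundle $X$ is blocked. Then in polynomial time one can partition $X\cup U$ into $\tau$ admissible bundles with the following property.
\begin{enumerate}
\item If $\tau=2$, then one of the two bundles is accepted by a type $t_0$ that may be prescribed in advance.
\item If $\tau\ge3$, then each bundle can be designated to a type that accepts it, so that at most $\tau-1$ bundles are designated to any one type.
\end{enumerate}
\end{proposition}

\begin{proof}
For each chore $e\in U$ choose a type $t$ such that $X$ is tight for $t$ and $e\in\cl_t(X)$. Call $t$ the \emph{home} of $e$, and let $U_t$ be the set of chores with home $t$. Either $U_t$ is empty, or $X$ is tight for $t$ and $U_t\subseteq\cl_t(X)$. In both cases $r_t(U_t)\le\ell_t$. Below we only move chores between the pool and the free bundles, so $U$ and the homes stay fixed.

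We use one operation. Given a free bundle $Y_j$ and a chore $e\in P\cap U_t$, \emph{settling $e$ in $Y_j$} means applying Lemma~\ref{lem:trim} with
\[
S=Y_j+e,\qquad K=(Y_j+e)\cap U_t,
\]
and replacing $Y_j$ by the resulting admissible set. The lemma applies because $S$ is feasible and $r_t(K)\le r_t(U_t)\le\ell_t$. Settling may release chores to the pool, but it increases $|Y_j\cap U_t|$ by exactly one.

Our aim is to reach a state in which $P\subseteq U_{t_0}$ for a single type $t_0$. In such a state the set $X\cup P$ is feasible, because it contains $X$. It is also accepted by $t_0$. Indeed, if $P=\emptyset$ then it is small, and otherwise $X$ is tight for $t_0$ and
\[
r_{t_0}(X\cup P)\le r_{t_0}(\cl_{t_0}(X))=\ell_{t_0}.
\]
We then output the bundles $X\cup P,Y_1,\dots,Y_{\tau-1}$.

\medskip\noindent\textbf{The case $\tau=2$.}
Let $t_1$ be the type other than $t_0$. While the pool contains a chore of $U_{t_1}$, settle it in $Y_1$. Each step increases $|Y_1\cap U_{t_1}|$, so after at most $m$ steps $P\subseteq U_{t_0}$.

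\medskip\noindent\textbf{The case $\tau\ge3$.}
Here the choice of $t_0$ depends on the current content of $Y_1$. Let $s$ be the least type that accepts $Y_1$, and let $t_0$ be the least element of $\{1,2\}\setminus\{s\}$. Define \emph{labels} as follows. The bundle $Y_1$ has label $\lambda_1=\tau$. The bundles $Y_2,\dots,Y_{\tau-1}$ have as labels $\lambda_2<\dots<\lambda_{\tau-1}$ the $\tau-2$ elements of $[\tau-1]\setminus\{t_0\}$. Thus every type other than $t_0$ is the label of exactly one free bundle.

While $P\not\subseteq U_{t_0}$, take a chore of $P\setminus U_{t_0}$ and settle it in the bundle whose label is its home. Whenever $Y_1$ changes, recompute $s$, $t_0$ and the labels.

The label of $Y_1$ never changes, so every step that changes $Y_1$ increases $|Y_1\cap U_\tau|$. There are therefore at most $m$ such steps. As long as $Y_1$ does not change, all labels are fixed, and each step increases $\sum_{j\ge2}|Y_j\cap U_{\lambda_j}|$, which is at most $m$. Hence the process stops after $O(m^2)$ steps, with $P\subseteq U_{t_0}$.

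Designate $X\cup P$ to $t_0$, designate $Y_1$ to $s$, and designate each other free bundle to any type that accepts it. There are $\tau$ bundles, and $s\ne t_0$. So no type is designated more than $\tau-1$ of them.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:proof}

One boundary case, in which there are two types with one agent each, needs an additional lemma. Its proof is in Appendix~\ref{app:three}.

\begin{lemma}\label{lem:three}
Let there be three agents. Agents 1 and 2 have matroid rank costs $r_1$ and $r_2$, and agent 3 has a monotone cost. Suppose that we are given a partition $(Z_1,Z_2,W)$ of $M$ such that
\[
r_2(Z_1)=r_2(Z_2)\le r_2(W)\qquad\text{and}\qquad r_1(W)=|W|\le\min\{r_1(Z_1),r_1(Z_2)\}.
\]
Then one can find in polynomial time an EFX allocation in which agent 3 envies no one.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:raise}. If the pool is empty, then the bundles partition $M$, they are all admissible, and at most $\tau-1$ of them are not small. Since $n_t\ge\tau-1$ for every $t$, Lemma~\ref{lem:assign} applies.

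Otherwise some bounded bundle $X$ is blocked, and we apply Proposition~\ref{prop:blocked}. The $\tau$ bundles that it produces, together with the $n-\tau$ bounded bundles other than $X$, partition $M$ into $n$ feasible bundles. The latter $n-\tau$ bundles are small.

If $\tau\ge3$, then Lemma~\ref{lem:assign} applies directly. If $\tau=2$ and some type has at least two agents, we prescribe that type as $t_0$. We designate to $t_0$ a new bundle that it accepts, and designate the other new bundle to any type that accepts it. Again Lemma~\ref{lem:assign} applies.

It remains to treat $\tau=2$ and $n_1=n_2=1$. Prescribe $t_0=2$, and let $Z_1,Z_2$ be the two new bundles, where type 2 accepts $Z_1$. If type 1 accepts $Z_2$, designate $Z_2$ to type 1 and $Z_1$ to type 2. If type 1 accepts $Z_1$ but not $Z_2$, then type 2 accepts $Z_2$, and we make the opposite designation. In both cases Lemma~\ref{lem:assign} applies.

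So suppose that type 1 accepts neither bundle. Then neither is small, and both are accepted by type 2. Hence
\[
r_2(Z_1)=r_2(Z_2)=\ell_2,\qquad r_1(Z_1),\,r_1(Z_2)\ge\ell_1+1\ge k+1 .
\]
If $n=2$, the agent of type 1 takes the bundle that is cheaper for her, the agent of type 2 takes the other, and no one envies. If $n=3$, let $W$ be the remaining bounded bundle. It satisfies $r_2(W)\ge\ell_2$ and $r_1(W)=|W|\le k+1$, so Lemma~\ref{lem:three} applies.

Every step above takes polynomial time.
\end{proof}

\section{Three Types of Agents}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The case $n=1$ is trivial, so let $n\ge2$. We apply Theorem~\ref{thm:main} in one of three ways.
\begin{itemize}
\item If there are at most two distinct cost functions, split the agents into two nonempty groups, each with a common cost function, and take $\tau=2$.
\item If there are three cost functions and one of them belongs to a single agent, let her be the further agent, and take $\tau=2$.
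\item Otherwise each of the three cost functions is shared by at least two agents, and we take $\tau=3$.\qedhere
\end{itemize}
\end{proof}

The bound $n_t\ge\tau-1$ matters only when bundles are designated to types. For arbitrary multiplicities, the same algorithm partitions $M$ into $n$ feasible bundles, at most $\tau$ of which are not small, and each of which is accepted by some type. However, several of the large bundles may be accepted only by a type that has too few agents. This is what keeps us from proving existence for all submodular dichotomous costs.

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley, fourth edition, 2016.

\bibitem{BEF} M.~Babaioff, T.~Ezra, and U.~Feige. Fair and truthful mechanisms for dichotomous valuations. In \emph{AAAI}, 2021.

\bibitem{BNV} S.~Barman, V.~V. Narayan, and P.~Verma. Fair chore division under binary supermodular costs. In \emph{AAMAS}, 2023. arXiv:2302.11530.

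\bibitem{BSY} X.~Bu, J.~Song, and Z.~Yu. EFX allocations exist for binary valuations. In \emph{IJTCS-FAW}, 2023.

\bibitem{CKMPSW} I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D. Procaccia, N.~Shah, and J.~Wang. The unreasonable fairness of maximum Nash welfare. \emph{ACM Transactions on Economics and Computation}, 2019.

\bibitem{Chr} V.~Christoforidis. A note on EFX inapproximability for chores. arXiv:2605.21448, 2026.

\bibitem{CS} V.~Christoforidis and C.~Santorinaios. On the pursuit of EFX for chores: Non-existence and approximations. In \emph{IJCAI}, 2024.

\bibitem{HT} W.~He and B.~Tao. EFX for additive chores: Nonexistence, Pareto incompatibility, and bi-valued existence. arXiv:2606.08872, 2026.

\bibitem{HGNV} V.~P. HV, P.~Ghosal, P.~Nimbhorkar, and N.~Varma. EFX exists for three types of agents. In \emph{EC}, 2025.

\bibitem{LLTZ} Z.~Lin, S.~Liu, B.~Tao, and S.~Zhou. Non-existence of EFX chore allocations for monotone cost functions with binary marginals. arXiv:2608.10572, 2026.

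\bibitem{LWZ} Z.~Lin, X.~Wu, and S.~Zhou. Revisiting EFX and fPO allocations for binary chores. arXiv:2609.13970, 2026.

\bibitem{Mah} R.~Mahara. Extension of additive valuations to general valuations on the existence of EFX. In \emph{ESA}, 2021.

\bibitem{Oxl} J.~Oxley. \emph{Matroid Theory}. Oxford University Press, second edition, 2011.

\bibitem{PR} B.~Plaut and T.~Roughgarden. Almost envy-freeness with general valuations. \emph{SIAM Journal on Discrete Mathematics}, 2020.

\bibitem{TWYZ} B.~Tao, X.~Wu, Z.~Yu, and S.~Zhou. On the existence of EFX (and Pareto-optimal) allocations for binary chores. \emph{Theoretical Computer Science}, 2025. arXiv:2308.12177.

\end{thebibliography}

\appendix

\section{Missing Proof from Section~\ref{sec:proof}}\label{app:three}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
Let $q=r_2(Z_1)=r_2(Z_2)$. We move chores from $Z_1$ to $W$, and write $\mu$ for the current value of $\min\{r_1(Z_1),r_1(Z_2)\}$. While $r_1(W)<\mu$, move to $W$ a chore that is redundant in $Z_1$ for $r_2$. If possible, choose one that increases $r_1(W)$.

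The moves preserve $r_2(Z_1)=r_2(Z_2)=q\le r_2(W)$. Initially $r_1(W)=|W|\ge r_2(W)\ge q$, and $r_1(W)$ never decreases. So whenever a move is required,
\[
|Z_1|\ge r_1(Z_1)\ge\mu>r_1(W)\ge q=r_2(Z_1),
\]
and a redundant chore exists. The process ends after at most $m$ moves, with $r_1(W)\ge\mu$.

At the end, agent 2 envies no one if she holds either $Z_1$ or $Z_2$. Agent 1 envies no one if she holds whichever of $Z_1,Z_2$ is cheaper for her. We claim that the EFX constraints of agent 1 also hold if she holds $W$.

This is clear if $r_1(W)=\mu$. Suppose that $r_1(W)>\mu$. Then at least one move was made, and before the last move we had $r_1(W)\le\mu-1$. A move raises $r_1(W)$ by at most one and lowers $\mu$ by at most one. Hence at the end $r_1(W)=\mu+1$, and the last chore moved, say $f$, increased $r_1(W)$.

At every earlier move, $Z_1$ was larger and $W$ was smaller. By submodularity, $f$ was then redundant in $Z_1$ for $r_2$, and would have increased $r_1(W)$. By our rule for choosing chores, every move therefore increased $r_1(W)$, and $W$ is still independent for $r_1$. So $r_1(W-e)=\mu$ for every $e\in W$, which proves the claim.

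Now let agent 3 take her cheapest bundle. If she takes $W$, then agent 1 takes the one of $Z_1,Z_2$ that is cheaper for her, and agent 2 takes the other. If agent 3 takes one of $Z_1,Z_2$, then agent 2 takes the other and agent 1 takes $W$.
\end{proof}

\section{Dichotomous Costs That Are Not Submodular}\label{app:neg}

Non-existence for general dichotomous costs is due to Lin et al.~\cite{LLTZ}. Here we show that it persists under the multiplicity assumption of Theorem~\ref{thm:main}. As in their instance, the number of chores is one less than a multiple of the number of agents, which forces some bundle to be short.

\begin{proposition}
For every $a\ge2$ there is an instance with three types of $a$ agents each, with monotone dichotomous costs, that has no EFX allocation.
\end{proposition}

\begin{proof}
Let $n=3a$. Choose $k\ge1$ large enough that $9\mathrm{e}a(k+1)^2(2/3)^{k+1}\le1$, where $\mathrm e$ is the base of the natural logarithm, and let $m=n(k+1)-1$.

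We first color the $k$-subsets of $M$ with colors $1,2,3$ so that every $(k+1)$-subset contains $k$-subsets of all three colors. We use the Lov\'asz Local Lemma~\cite{AS}. It states that if each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d$ of the others, and $\mathrm{e}p(d+1)\le1$, then with positive probability none of them occurs.

Color the $k$-subsets independently and uniformly at random. A given $(k+1)$-set misses some color with probability at most $p=3(2/3)^{k+1}$. It shares a $k$-subset with $d=(k+1)(m-k-1)$ other $(k+1)$-sets, and $d+1\le3a(k+1)^2$. By the choice of $k$, the required coloring exists.

Define the cost of type $t$ by
\[
c_t(S)=\begin{cases}
|S|&\text{if } |S|<k,\text{ or if } |S|=k \text{ and } S \text{ has color } t,\\
|S|-1&\text{otherwise.}
\end{cases}
\]
Sets of size $k-1$ cost $k-1$, sets of size $k$ cost $k-1$ or $k$, and sets of size $k+1$ cost $k$. So all marginals are 0 or 1. For a nonempty set $S$, the property of the coloring gives
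\[
\max_{e\in S}c_t(S-e)=\begin{cases}|S|-1&\text{if } |S|\le k+1,\\ |S|-2&\text{if } |S|\ge k+2.\end{cases}
\]

Suppose that some allocation is EFX. Since $m<n(k+1)$, it has a bundle $B$ with $|B|\le k$. At least two types have cost at most $k-1$ for $B$, and the third has cost at most $k$. By the last display, each agent of the first two types holds at most $k$ chores, and each agent of the third holds at most $k+2$. Hence $m\le(3k+2)a$. But $m=(3k+3)a-1>(3k+2)a$ because $a\ge2$, a contradiction.
\end{proof}

\end{document}
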